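# Global stability and multiphoton Fock states in interacting lattices with broadband gain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symmetry-breaking Hamiltonian interactions have been proposed as a way to stop the heating caused by a Markovian pump, on the basis of mean-field theory and few-photon numerics. We analyze this mechanism in the full, untruncated master equation. On-site Kerr interactions turn out to be insufficient: if any site has net gain, there is no steady state. We then prove a general stability criterion for two-body interactions, with a pump threshold and a density bound independent of system size. Finally, we construct two-body interactions whose unique steady state approaches an $m$-photon Fock state of a topological edge mode, for every $m$ and every localization length. All gain and loss remain linear and frequency independent.

*Introduction—* A bosonic mode with linear, broadband gain heats without limit unless its photons can reach a source of loss. Pocklington and Clerk [1] proposed that interactions can open such a path by breaking the symmetry that isolates the mode. They studied a parity-time ($\mathcal{PT}$) dimer with nonlinear hopping, and a Su-Schrieffer-Heeger (SSH) chain with on-site Kerr terms. For the chain they predicted edge-mode lasing, and a one-photon edge state in the limit of vanishing localization length.

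Whether a steady state exists depends on arbitrarily large photon numbers, which neither a local stability analysis nor a truncated simulation probes. Classical results show that this matters. Kerr chains with balanced gain and loss have exponentially growing solutions [2], while nonlinear coupling can confine all trajectories of a dimer [3]. Truncated-Wigner simulations have recently found noise-induced escape in a balanced Duffing dimer [4].

Here we give proofs for the quantum problem. We show that the Kerr chain of Ref. [1] is only metastable, however weak the pump, and we identify interactions that make the mechanism globally stable. We then extend it from one photon to any photon number, and from vanishing to arbitrary localization length.

We consider finitely many modes $c_i$, with $n_i=c_i^\dagger c_i$ and $N=\sum_i n_i$, obeying

$$\dot\rho=\mathcal L\rho=-i[H_2+H_4,\rho]+\sum_i\big(\gamma_i\mathcal D[c_i^\dagger]+\kappa_i\mathcal D[c_i]\big)\rho .\tag{1}$$

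Here $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$ and $H_2=\sum h_{ij}c_i^\dagger c_j$. The interaction $H_4$ is quartic, normally ordered and number conserving. Equation (1) commutes with global phase rotations, so we average over this phase: all states below are block diagonal in $N$, and uniqueness refers to such states. The theorems are proved in the Supplemental Material.

Our main example has $L+1$ sites $a_i$ pumped at rate $\gamma$ and $L$ sites $b_j$ damped at rate $\kappa$, with

$$H_{\rm SSH}=J\sum_{j=1}^{L}b_j^\dagger(\xi a_j+a_{j+1})+\mathrm{H.c.},\qquad J>0,\quad 0\le\xi<1 .\tag{2}$$

Its edge mode $d\propto\sum_i(-\xi)^{i-1}a_i$ sees no loss, so the linear chain is unstable for all $\gamma>0$.

*Kerr Runaway—* A Kerr term mixes the edge mode with lossy modes at moderate density, but at high density it does the opposite. A site holding $n$ photons is detuned from its neighbors by $Un$, so its leakage is suppressed while its gain keeps growing. Pump noise eventually takes the system into this regime.

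**Theorem 1.** *Let $H_4=\frac12\sum_iU_in_i(n_i-1)$ with all $U_i\ne0$, let $h$ be arbitrary, and suppose $g=\max_i(\gamma_i-\kappa_i)>0$. For every initial state and every $n_c$, $\Pr(N\le n_c)\to0$ as $t\to\infty$. Moreover $\langle N\rangle_t\ge ce^{gt}$ at large times, for some $c>0$. In particular, no steady state exists.*

If $g<0$, then $\partial_t\langle N\rangle\le g\langle N\rangle+\sum_i\gamma_i$ already bounds the photon number. Apart from the marginal case $g=0$, this settles stability for all such Kerr lattices.

The runaway is compatible with the numerics of Ref. [1] because it starts very slowly. For the chain (2) with uniform $U\neq0$ and $\xi>0$, started in vacuum, the probability of having exceeded $n_c\ge 1$ photons by time $t$ is at most $C_{n_c}\gamma^{n_c}t$ (Sec. II C). The escape time therefore grows faster than any power of $1/\gamma$.

*Stability Criterion—* At large $N$ the fastest motion is the classical flow of $H_4$, so the relevant loss rate is an average along that flow. Divide the modes into $L$ cells such that $H_4$ is a sum of single-cell terms. We take the cells, including their rates, from a fixed finite list of types. Any finite system can be treated as one cell.

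For a given cell, let $E(z,\bar z)$ be its interaction with $c_i$ replaced by $z_i\in\mathbb C$, and define

$$i\dot z_i=\partial E/\partial\bar z_i,\qquad \ell(z)=\sum_i(\kappa_i-\gamma_i)|z_i|^2 .\tag{3}$$

**Theorem 2.** *Suppose each cell type has a time $T$ such that*

$$\frac1T\int_0^T\ell(z(t))\,dt\ge\Gamma>0\quad\text{for all orbits with }|z|=1 .\tag{4}$$

*Then, for any hopping matrix $h$, a steady state exists and*

$$\langle N\rangle_t\le e^{-\Gamma t/2}\langle N\rangle_0+CL .\tag{5}$$

*The constant $C$ depends only on the cell types, $\Gamma$, and an upper bound on $\|h\|$.*

The hypothesis concerns a classical problem with a few modes, while the conclusion holds for the full quantum lattice. Condition (4) is modeled on the geometric control condition for damped waves [5]. The proofs also borrow Lyapunov operators [6] and the removal of fast oscillations by correctors, as used for classical anharmonic chains [7].

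*$\mathcal{PT}$ and Chiral Symmetry—* The dimer of Ref. [1] has $E\propto|z|^2(\bar z_1z_2+\mathrm{c.c.})$, with gain $\gamma$ on one mode and loss $\kappa$ on the other. Up to a phase, each orbit is a resonant Rabi oscillation, so $\ell$ averages to $(\kappa-\gamma)/2$. The quantum dimer is therefore stable for all $\gamma<\kappa$, at any detuning. For $\gamma>\kappa$ its photon number diverges (Sec. III).

Now let gain act on modes $a$ and loss on modes $b$, and use the same letters for classical amplitudes. Call a nonzero orbit *lossless* if $b(t)\equiv0$. If there is none, analyticity and compactness give a lower bound $\beta>0$ on the time average of $|b|^2$ over unit orbits. Since $\ell=(\kappa+\gamma)|b|^2-\gamma$,

$$\text{no lossless orbit}\ \Longrightarrow\ \text{Eq. (4) holds for }0\le\gamma\le\beta\kappa .\tag{6}$$

Symmetry breaking is necessary for this test whenever a cell has more pumped than damped modes. Suppose $E$ is chiral, meaning odd under $b\to-b$. The force $\partial E/\partial\bar b$ at $b=0$ is an odd function of $a$, so it vanishes somewhere on $|a|=1$ by the Borsuk-Ulam theorem. Since $E$ vanishes identically at $b=0$, that point is a lossless fixed point.

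On-site Kerr terms break the symmetry, but exert no force on empty $b$ sites. We can supply that force by adding density-assisted tunneling to the uniform Kerr chain:

$$\lambda\,b_1^\dagger a_1^\dagger a_1a_1+X\sum_{j=1}^Lb_j^\dagger a_{j+1}^\dagger a_{j+1}a_{j+1}+\mathrm{H.c.},\tag{7}$$

with $\lambda,X\ne0$ and $|\lambda|\ne|X|$. The cells are $\{a_1,b_1,a_2\}$ and $\{b_j,a_{j+1}\}$ for $j\ge2$. In the latter, $b\equiv0$ forces $a=0$. In the former it requires $\lambda|a_1|^2a_1+X|a_2|^2a_2\equiv0$. A nonzero solution would have $|a_1|\neq|a_2|$, so its two terms would rotate at different Kerr frequencies and could not cancel. Thus arbitrarily weak nearest-neighbor terms (7) stabilize the chain, for pump rates below a threshold independent of $L$.

*Multiphoton Edge States—* Consider any chiral lattice $H_0=\sum M_{ji}b_j^\dagger a_i+\mathrm{H.c.}$, where $M$ is an $L\times(L+1)$ matrix of rank $L$. Let $d$ be its zero mode, and set $S=(MM^\dagger)^{1/2}$ and $w=S^{-1}Ma$. The modes $d,w_1,\dots,w_L$ are orthonormal, and $H_0=\sum S_{jk}b_j^\dagger w_k+\mathrm{H.c.}$ The uniform pump has the same form in this basis. For the SSH chain the $w_j$ are exponentially localized Wannier orbitals.

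For an integer $m\ge1$ we take $H=H_0+H_m$, where

$$H_m=\frac U2n_d(n_d-1)+\Big[\lambda\,b_1^\dagger d\,(n_d-m)+X\sum_jb_j^\dagger w_j^\dagger w_jw_j+\mathrm{H.c.}\Big],\tag{8}$$

with real $U,\lambda\ne0$ and $X>0$. The quadratic part of $H$ is chiral, so the low-density dynamics still has an unstable zero mode. Only the Kerr term breaks the symmetry. Write $|m\rangle=(d^\dagger)^m|0\rangle/\sqrt{m!}$.

**Theorem 3.** *There is $\beta>0$, depending only on $U,\lambda,X$, such that the following hold for $0<\gamma\le\beta\kappa$.*

*(a) There is a unique steady state $\rho_{ss}$. Every state converges to it in trace norm, exponentially fast if $\langle N\rangle_0<\infty$.*

*(b) $1-\langle m|\rho_{ss}|m\rangle\le C\gamma$, with $C$ independent of $\gamma$. This holds for every such lattice, including Eq. (2) at any $\xi<1$.*

*(c) For Eq. (2) there are $\xi_0>0$ and $C'$, independent of $L$ and $\gamma$, such that $\Pr_{ss}(n_d\ne m)\le C'\gamma$ whenever $\xi\le\xi_0$.*

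In Ref. [1] the target was $m=1$, with an infidelity of order $\xi^2$. Here the infidelity vanishes with the pump at fixed $\xi$, for any $m$ and arbitrarily weak interactions.

Trapping population at a vanishing matrix element is a known idea. It underlies nonlinear coherent loss [8], the Fock lasers of Rivera *et al.* [9], and the blockade of Ref. [10]. The lasers of Ref. [9] use a reduced single-mode description and a saturable gain medium. Other recent schemes use frequency-selective pumping [11]. Theorem 3 gives global convergence for a whole lattice under unsaturated broadband gain, without eliminating any mode.

For a fixed lattice and small fixed $\gamma$, steady states persist and stay close to $\rho_{ss}$ under sufficiently small changes of all coefficients in Eq. (1), including added loss on the pumped sites (Sec. IV D). At $\xi=0$ we have $d=a_1$ and $w_j=a_{j+1}$, so Eq. (8) couples only nearest neighbors. Keeping that interaction and turning on a small $\xi$ gives, for any $m$, a connected nearest-neighbor chain with fidelity as close to one as desired.

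*Resonant Loading—* Reducing $\gamma$ alone can make loading from vacuum slow, since states below $|m\rangle$ are lossy. We can avoid this by making the transition $m+1\to m$ resonant with the bulk.

**Theorem 4.** *In Eqs. (2) and (8) take $\xi=0$, $J=mU$ and $\gamma=\kappa\lambda^2/4U^2$. Theorem 3(a) applies for all small $\lambda\neq0$. Starting from vacuum, for every $\tau>m$,*

$$\lim_{\lambda\to0}\Pr\big(n_d=m\text{ at }t=\tau/\gamma\big)\ \ge\ \Big(1-\frac m\tau\Big)\frac{\pi s}{\sinh\pi s},\qquad s=\frac{\kappa}{4U}.\tag{9}$$

The loading time is thus at most of order $m/\gamma$. The last factor is independent of $m$: it exceeds $0.90$ at $U=\kappa$ and $0.99$ at $U=4\kappa$.

*Conclusion—* Two-body Hamiltonian interactions can stabilize a quantum lattice against broadband gain, and can select any Fock state of its zero mode. On-site Kerr terms alone give no steady state.

Several limitations remain. Condition (4) is sufficient, and we do not claim it is necessary. The constants in Theorem 3 depend on $m$ and the couplings, and we have not evaluated them or the tolerance to extra loss. At finite $\xi$, the interaction (8) has exponential tails and must be engineered. Equation (9) is a finite-time bound, and we have not proved it for the steady state.

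---

# Supplemental Material

## I. PRELIMINARIES

Constants $C$ may change from line to line. For an operator, $O(f(N))$ means that its norm on the $N$-photon sector is at most $Cf(N)$.

Every sector is finite dimensional. We define $e^{t\mathcal L}$ by summing over quantum-jump records, with no-jump generator

$$G=-iH-\tfrac12\sum_i(\gamma_ic_ic_i^\dagger+\kappa_in_i).$$

Keeping only records that never exceed $n_c$ photons gives a finite-dimensional *truncated evolution*, which increases to the full one as $n_c\to\infty$.

Let $\bar\gamma=\max_i\gamma_i$. Then $\mathcal L^\dagger(N+1)^k\le C_k\bar\gamma(N+1)^k$. For an initial state with bounded $N$, all moments are therefore bounded at finite times, uniformly in $n_c$. Truncation removes trace at a rate at most $C\bar\gamma(n_c+1)\Pr(N=n_c)$. The case $k=2$ gives

$$\text{truncation error}\le Ce^{C\bar\gamma t}/n_c,\tag{S1}$$

independently of $H$ and $\kappa_i$. Hence the trace is conserved. Summing the sector equations also gives $\partial_t\langle O\rangle=\langle\mathcal L^\dagger O\rangle$ for block-diagonal $O$ of polynomial growth. We derive estimates for such initial states and extend them to mixtures by linearity.

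**Lemma 1.** *Let $c$ be a pumped mode, and fix $n_c$ and $k$. There is $\epsilon>0$ such that every state $\sigma$ satisfies $e^{\mathcal L}\sigma\ge\epsilon\Pr_\sigma(N\le n_c)\,\sigma'$. Here $\sigma'$ is a state with $N\le n_c+k$, at least $k$ photons in $c$, and at most $n_c$ elsewhere.*

*Proof.* Keep the part of $\sigma$ with $N\le n_c$, and the records with exactly $k$ jumps, all equal to $c^\dagger$. Their Kraus operators $A(\mathbf t)$ are continuous in the jump times. Up to a constant they tend to $A_*=(c^\dagger)^ke^G$ as all times tend to $1$.

For a linear functional $\phi$ on this finite-dimensional operator space, $\int|\phi(A(\mathbf t))|^2d\mathbf t=0$ therefore implies $\phi(A_*)=0$. Comparing the two quadratic forms gives $\int|\phi(A(\mathbf t))|^2d\mathbf t\ge\epsilon'|\phi(A_*)|^2$ for all $\phi$. Taking $\phi$ to be matrix elements, we obtain $\int A\sigma A^\dagger d\mathbf t\ge\epsilon'A_*\sigma A_*^\dagger$. Finally, $A_*$ is injective, and its range has the stated occupations. ∎

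For pumped modes $a$ and damped modes $b$, let $\mathcal L_0$ denote the generator at $\gamma=0$. A *dark state* is an eigenvector of $H$ annihilated by every $b_j$. At $\gamma=0$, an eigenvector of $G$ with imaginary eigenvalue has $\sum_j\langle b_j^\dagger b_j\rangle=0$, so it is dark. Also, $\mathcal L_0$ is block triangular in $N$, with diagonal blocks $x\mapsto Gx+xG^\dagger$. This gives the following fact.

**(D)** If the sectors $n\le N\le n_c$ contain no dark state, then under $\mathcal L_0$ restricted to $N\le n_c$ their total population decays exponentially. The same holds within any subspace invariant under $H$, $b_j$ and $b_j^\dagger$.

## II. KERR RUNAWAY

### A. Persistence of self-trapping

Label the sites so that $\gamma_1-\kappa_1=g$. Define

$$q=\max_j|U_j/U_1|\ge1,\qquad Z=n_1-q\sum_{j\ne1}n_j,\qquad R(t)=R_0e^{gt}.$$

Let $f$ be smooth and nondecreasing, equal to $0$ below $1$ and to $1$ above $2$. Set $F=f(Z/R)$. Constants in this subsection do not depend on $t$ or on the large integer $R_0$.

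The dissipative part $\mathcal L_D^\dagger$ acts on $F$ as a birth-death generator. The drift of $Z$ is

$$gn_1+\gamma_1-q\sum_{j\neq1}[(\gamma_j-\kappa_j)n_j+\gamma_j]\ \ge\ gZ-C .$$

Since $\partial_tF=-g(Z/R)f'$ and $f'\ge0$, Taylor's theorem gives

$$(\partial_t+\mathcal L_D^\dagger)F\ge-C/R-C(N+1)/R^2 .\tag{S2}$$

For the Hamiltonian part, $[H_4,F]=0$ and

$$i[H_2,F]=-i\sum_{j\ne1}h_{1j}c_1^\dagger c_j\,\delta F+\mathrm{H.c.},\qquad \delta F=f\Big(\frac{Z+1+q}R\Big)-f\Big(\frac ZR\Big).$$

The hop $j\to1$ changes $H_4$ by $\Omega_j=U_1n_1-U_j(n_j-1)$, and $|\Omega_j|\ge|U_1|(Z-q)$. For large $R_0$ we thus have $|\Omega_j|\ge|U_1|R/2$ on the support of $\delta F$ and within two occupation changes of it. Put $k_j=\delta F/\Omega_j$ on that support and $k_j=0$ elsewhere. Then

$$Q=\sum_{j\ne1}h_{1j}c_1^\dagger c_jk_j+\mathrm{H.c.}\quad\text{satisfies}\quad i[H_4,Q]+i[H_2,F]=0 .\tag{S3}$$

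Smoothness of $f$ gives $|k_j|+|\partial_tk_j|\le C/R^2$. Changing one occupation by one changes $k_j$ by at most $C/R^3$.

Apply the Leibniz rule for commutators, together with the identity

$$\mathcal D[c]^\dagger(OO')=(\mathcal D[c]^\dagger O)O'+O\,\mathcal D[c]^\dagger O'+[c^\dagger,O][O',c],$$

valid for any jump operator, to $O=c_1^\dagger c_j$ and $O'=k_j$. Each term of $(\partial_t+i[H_2,\cdot]+\mathcal L_D^\dagger)Q$ is then of one of two kinds. It has at most two mode operators multiplying $k_j$ or $\partial_tk_j$, or at most four multiplying a difference of $k_j$. With Eqs. (S2) and (S3),

$$\frac d{dt}\langle F+Q\rangle\ge-C\Big\langle\frac1R+\frac{N+1}{R^2}+\frac{(N+1)^2}{R^3}\Big\rangle .\tag{S4}$$

Call a state a *seed* if it is supported on $Z\ge2R_0$ and $N\le4R_0$. We have $\mathcal L^\dagger N\le gN+C$ and $\mathcal L^\dagger N^2\le2gN^2+C(N+1)$. A seed therefore evolves with $\langle(N+1)^k\rangle\le CR^k$ for $k=1,2$.

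Both $|\langle Q\rangle|$ and the magnitude of the right side of Eq. (S4) are then at most $C/R$. Integration gives $\langle F\rangle_t\ge1-C/R_0\ge3/4$ for large $R_0$. Since $F>0$ requires $N>R$, Markov's inequality provides a constant $\Lambda$ such that every seed obeys

$$\Pr\big(R(t)<N\le\Lambda R(t)\big)\ge\tfrac12\quad\text{for all }t\ge0 .\tag{S5}$$

### B. Proof of Theorem 1

Fix $n_c$, let $p(t)=\Pr(N\le n_c)$ at time $t$, and take $R_0\ge qn_c$ large. Lemma 1 with $c=c_1$ and $k=3R_0$ shows that $\rho(t'+1)$ dominates $\epsilon p(t')$ times a seed. At any time $t\ge t'+1$, the window

$$R(t-t'-1)<N\le\Lambda R(t-t'-1)$$

therefore has probability at least $\epsilon p(t')/2$. Taking $t'=0$, with $n_c$ such that $p(0)>0$, proves exponential growth.

Now take times $t'_1<t'_2<\cdots$ spaced by more than $g^{-1}\ln\Lambda$. Their windows at a common later time are disjoint, so $\sum_kp(t'_k)\le2/\epsilon$. This holds for every such sequence, so $p(t)\to0$. ∎

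### C. Metastability

A dark state of the Kerr SSH chain is annihilated by every $\xi a_j+a_{j+1}$, so in the sector $N=n$ it is proportional to $(d^\dagger)^n|0\rangle$. For $n\ge2$ and $\xi>0$, this vector contains the configurations $(n,0,\dots)$ and $(n-1,1,\dots)$ of the $a$ sites. Their Kerr energies differ, so there is no dark state with $n\ge2$.

Use the truncated evolution, and let $\Pi_n$ project onto $n\le N\le n_c$. By (D), $Y_n=\int_0^\infty e^{t\mathcal L_0^\dagger}\Pi_n\,dt$ exists for $n\ge2$. It is nonnegative, is supported on $N\ge n$, and satisfies $\mathcal L_0^\dagger Y_n=-\Pi_n$. Including the gain,

$$\partial_t\langle Y_n\rangle\le-\langle\Pi_n\rangle+C\gamma\langle\Pi_{n-1}\rangle.$$

From vacuum this gives $\int_0^t\langle\Pi_n\rangle\le C\gamma\int_0^t\langle\Pi_{n-1}\rangle$. By iteration, the escaped probability is at most $C\gamma\int_0^t\langle\Pi_{n_c}\rangle\le C_{n_c}\gamma^{n_c}t$.

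## III. STABILITY CRITERION

### A. A single cell

Define

$$\chi_0(z)=-\int_0^T(1-t/T)\,\ell(z(t))\,dt,\qquad z(0)=z .$$

This function is smooth and phase invariant. Integrating by parts, its derivative along the flow satisfies $\dot\chi_0-\ell=-T^{-1}\int_0^T\ell\,dt\le-\Gamma$ on the unit sphere.

Approximate $\chi_0$ in $C^1$ by a real polynomial, and average it over the global phase. Multiply its terms by powers of $|z|^2$, which changes nothing on the sphere. This produces a polynomial $p$, homogeneous of degree $k$ in each of $z$ and $\bar z$, with $\dot p-\ell\le-3\Gamma/4$ on the sphere. By homogeneity,

$$\dot p-|z|^{2k}\ell+\tfrac34\Gamma|z|^{2k+2}\le0\quad\text{for all }z .\tag{S6}$$

Let $P$ and $\hat\ell$ be the normally ordered versions of $p$ and $\ell$. By Wick's theorem, the top-degree part of $i[H_4,P]$ is $\dot p$. The antinormally ordered version of Eq. (S6) is nonpositive, because it is an integral of coherent-state projectors with nonpositive weights. Reordering changes it by $O((N+1)^k)$.

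Divide by $(N+1)^k$, which commutes with every term. The bounded operator $\chi=P/(N+1)^k$ then obeys

$$i[H_4,\chi]-\hat\ell\le-\tfrac34\Gamma N+C .\tag{S7}$$

The commutator $[c_i,P]$ has degree $2k-1$, and $[c_i,(N+1)^{-k}]=O((N+1)^{-k-1/2})$. Hence

$$B_i\equiv[c_i,\chi]=O\big((N+1)^{-1/2}\big).$$

It follows that $\mathcal D[c_i]^\dagger\chi=-\frac12(c_i^\dagger B_i+B_i^\dagger c_i)$ is bounded. The same holds for $\mathcal D[c_i^\dagger]^\dagger\chi$.

### B. Proof of Theorem 2

Let $V=N+\sum_x\chi_x$, with one corrector per cell, so that $\|V-N\|\le CL$. The hopping commutes with $N$, and

$$[H_2,V]=\sum_{ij}h_{ij}\big(c_i^\dagger B_j-B_i^\dagger c_j\big).\tag{S8}$$

By the Cauchy-Schwarz inequality,

$$|\langle[H_2,V]\rangle|\le2\|h\|\,\langle N\rangle^{1/2}\Big(\sum_j\langle B_j^\dagger B_j\rangle\Big)^{1/2}\le\tfrac14\Gamma\langle N\rangle+CL .$$

Combining this with Eq. (S7) and $\mathcal L^\dagger N=-\sum_x\hat\ell_x+\sum_i\gamma_i$ gives

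$$\mathcal L^\dagger V\le-\tfrac12\Gamma N+CL .\tag{S9}$$

Gronwall's inequality yields Eq. (5). States obeying a fixed bound on $\langle N\rangle$ form a trace-norm compact set. The time averages of the evolved vacuum thus have a limit point, which is stationary. ∎

For a single cell in which the average of $\ell$ is negative on every unit orbit, the same argument with reversed signs gives $\mathcal L^\dagger V\ge cN-C$ with $c>0$. States with large $N$ then grow exponentially, and by Lemma 1 so do all states. This covers the dimer with $\gamma>\kappa$.

## IV. MULTIPHOTON EDGE STATES

### A. Lossless orbits and dark states

Use the cells $\{d,w_1,b_1\}$ and $\{w_j,b_j\}$ for $j\ge2$, and note that $d(n_d-m)=d^\dagger dd-(m-1)d$. The classical flow of the first cell is

$$\begin{aligned}i\dot d&=U|d|^2d+\lambda(2|d|^2b+d^2\bar b),\\ i\dot w&=X(2|w|^2b+w^2\bar b),\\ i\dot b&=\lambda|d|^2d+X|w|^2w .\end{aligned}\tag{S10}$$

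If $b\equiv0$, then $w$ is constant and $d$ rotates at frequency $U|d|^2$. The last equation forces $d=w=0$. The other cells obey Eq. (S10) with $d=0$. Thus Eq. (6) and Theorem 2 apply, with $\beta$ depending only on $U,\lambda,X$.

Let $\mathcal H_\ge$ be the subspace $n_d\ge m$. The matrix element of $H$ between $n_d=m$ and $n_d=m-1$ vanishes. The projector onto $\mathcal H_\ge$ therefore commutes with $H$, $G$ and all $b_j$, and gain jumps also preserve this subspace. On it, the excess number $\nu=N-m$ is nonnegative and vanishes only on $|m\rangle$.

**Lemma 2.** *The only dark state in $\mathcal H_\ge$ is $|m\rangle$.*

*Proof.* Separate the eigenvalue equation for a dark state $\psi$ by the number of $b$ photons. The part with none says that $\psi$ is an eigenvector of $n_d(n_d-1)$. Since $n_d\ge1$, it has definite $n_d$. The part with one says

$$\Big[\sum_kS_{jk}w_k+Xw_j^\dagger w_jw_j+\delta_{j1}\lambda d(n_d-m)\Big]\psi=0 .$$

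Only the last term changes $n_d$, so it vanishes separately and $n_d=m$. Pair the remainder with $w_j\psi$ and sum over $j$ to get

$$\sum_{jk}S_{jk}\langle w_j^\dagger w_k\rangle+X\sum_j\|w_j^2\psi\|^2=0.$$

As $S>0$ and $X>0$, every $w_j\psi$ vanishes. ∎

### B. Proof of Theorem 3(a)

Take a vector $\psi\in\mathcal H_\ge$ with definite $\nu\ge1$. In any time interval, the next jump is a loss with positive probability. Otherwise $b_je^{Gt}\psi=0$ on that interval for all $j$, and these vectors $e^{Gt}\psi$ span a $G$-invariant space without $b$ photons. There $G$ equals $-iH$ plus a constant, so the space contains a dark state. This contradicts Lemma 2.

Iterating, $\psi$ reaches $|m\rangle$ in unit time with positive probability. By compactness, this probability has a positive lower bound on any finite set of sectors. Precede this step by Lemma 1 with $c=d$ and $k=m$. For $\Phi=e^{2\mathcal L}$ and each $n_c$, we obtain $\epsilon>0$ such that

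$$\Phi\sigma\ge\epsilon\,{\Pr}_\sigma(N\le n_c)\,|m\rangle\langle m|\quad\text{for all states }\sigma .\tag{S11}$$

Equation (5) also gives $\operatorname{tr}N\Phi\sigma\le\alpha\operatorname{tr}N\sigma+C_1$ with $\alpha<1$.

We now adapt the proof of Harris' theorem in Ref. [12]. Set $n_c=8C_1/(1-\alpha)$ and $\theta=\epsilon/4C_1$. On block-diagonal Hermitian operators, use the norm $\|x\|_\theta=\operatorname{tr}(1+\theta N)|x|$. Write a nonzero traceless $x$ as $x_+-x_-$, scale it so that $\operatorname{tr}x_\pm=1$, and let $v=\operatorname{tr}N|x|$. Then $\|x\|_\theta=2+\theta v$.

If $v\le n_c/2$, both $\Phi x_\pm$ dominate $\frac\epsilon2|m\rangle\langle m|$, by Markov's inequality and Eq. (S11). Cancelling this common part gives

$$\|\Phi x\|_\theta\le2-\epsilon+\theta(\alpha v+2C_1)=2-\epsilon/2+\alpha\theta v .$$

If $v>n_c/2$, then $2C_1\le(1-\alpha)v/2$, so

$$\|\Phi x\|_\theta\le2+\tfrac12(1+\alpha)\theta v .$$

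In both cases the norm shrinks by a fixed factor below one. This proves exponential convergence to a single state when $\langle N\rangle_0<\infty$. Such states are dense and the evolution contracts the trace norm, so all states converge to it. ∎

### C. Proof of Theorem 3(b) and (c)

**Lemma 3.** *On $\mathcal H_\ge$ there is a block-diagonal operator $W=K\nu+\chi'$, with $\chi'$ bounded and $W$ independent of $\gamma$, such that*

$$\nu\le W\le2K\nu,\qquad\mathcal L^\dagger W\le-\nu+C\gamma(\nu+1).\tag{S12}$$

*Proof.* Take Eq. (S9) at $\gamma=0$, compress it to $\mathcal H_\ge$, and multiply by $4/\Gamma$. This gives an operator $V'$ with $\mathcal L_0^\dagger V'\le-2\nu+C_2$, where we take $C_2$ to be a positive integer. The right side is at most $-\nu$ for $\nu>C_2$.

On $\nu\le C_2$ define $Y=\int_0^\infty e^{t\mathcal L_0^\dagger}(1-|m\rangle\langle m|)\,dt$. It converges by (D) and Lemma 2. Let $y=\|Y\|$, and extend $Y$ to higher sectors as the constant $y$. Then $\mathcal L_0^\dagger Y=-1$ for $1\le\nu\le C_2$. On higher sectors, $\mathcal L_0^\dagger Y=\kappa\sum_jb_j^\dagger(Y-y)b_j\le0$.

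Hence $\mathcal L_0^\dagger(V'+C_2Y)\le-\nu$ for $\nu\ge1$. At $\nu=0$ both sides vanish, because $|m\rangle$ is stationary under $\mathcal L_0$. Subtract a constant so that the operator annihilates $|m\rangle$. Since $\mathcal L_0^\dagger\nu\le0$, we may also add a multiple of $\nu$ to make $K\ge\|\chi'\|+1$. This gives the first pair of inequalities.

The gain acting on $\nu$, or on a bounded block-diagonal operator, gives $O(\gamma(N+1))$. This gives the last inequality. ∎

For small $\gamma$, Eq. (S12) implies $\partial_t\langle W\rangle\le-\langle W\rangle/4K+C\gamma$. Starting from $|m\rangle$, we find $1-\langle m|\rho(t)|m\rangle\le\langle\nu\rangle_t\le C\gamma$ at all times. Letting $t\to\infty$ proves (b). Larger $\gamma$ are covered by increasing $C$.

For (c), write $H$ as a sum of independent cells with $S$ replaced by $J$, plus

$$H'=\sum_{jk}(S-J)_{jk}b_j^\dagger w_k+\mathrm{H.c.}$$

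Lemmas 2 and 3 apply to the first cell, which is the case $L=1$. With $d$ omitted and the vacuum as target, they also apply to the other cells. Let $\nu_x$ and $W_x$ be the resulting operators, and set $\widetilde W=\sum_xu_xW_x$ with $u_x=4^{1-x}$.

For $c_i=b_x$ or $w_x$, the norm of $c_i$ on a sector of $\mathcal H_\ge$ with fixed $\nu_x$ is at most $\sqrt{\nu_x}$. Thus $B_i'=[c_i,W_x]$ obeys $B_i'^\dagger B_i'\le C\nu_x$. Expanding as in Eq. (S8) and using Cauchy-Schwarz with weights,

$$|\langle[H',\widetilde W]\rangle|\le C\,\|u^{-1/2}(S-J)u^{1/2}\|\sum_xu_x\langle\nu_x\rangle,$$

where $u=\operatorname{diag}(u_x)$.

We have $S^2/J^2=1+\Delta$, where $\Delta$ has diagonal entries $\xi^2$ and neighboring entries $\xi$. For $\xi<1/3$ this gives $\|u^{-1/2}\Delta u^{1/2}\|\le\xi^2+\frac52\xi\le3\xi$. The binomial series then bounds the norm above by $J(1-\sqrt{1-3\xi})\le3J\xi$. Therefore

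$$\mathcal L^\dagger\widetilde W\le-(1-C\xi-C\gamma)\sum_xu_x\nu_x+C\gamma ,$$

with $C$ independent of $L$. For small $\xi$ and $\gamma$, the argument used for (b) gives $\Pr_{ss}(n_d\ne m)\le\langle\nu_1\rangle_{ss}\le C'\gamma$. Larger $\gamma$ are again covered by increasing $C'$. ∎

### D. Perturbations

Treat the whole lattice as one cell. It has no lossless orbit, so it satisfies Eq. (4) for small $\gamma$. Under small changes of the coefficients, Eq. (S6) survives with the same $p$ and a smaller $\Gamma$. Equation (5) then holds with uniform constants.

The perturbed models thus have steady states. All of these obey a common bound on $\langle N\rangle$, as is seen by applying Eq. (5) to their truncations and letting $t\to\infty$. They therefore lie in a compact set.

The truncated evolution is continuous in the coefficients, and by Eq. (S1) so is $e^{t\mathcal L}\sigma$ for each $\sigma$. Any limit of perturbed steady states is consequently an unperturbed steady state. By uniqueness it equals $\rho_{ss}$.

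## V. RESONANT LOADING

### A. The pump threshold

We show that one may take $\beta=(1-o(1))\lambda^2/U^2$ as $\lambda\to0$ at fixed $U,X$. Only the first cell depends on $\lambda$.

Let $[\cdot]$ denote the average over a time $T=\lambda^{-2}$ along a unit orbit of Eq. (S10). Derivatives of bounded functions average to $O(\lambda^2)$. We may assume $[|b|^2]\le\lambda^2/U^2$, since otherwise there is nothing to prove. Using $|d|^2=1-|w|^2-|b|^2$,

$$\begin{aligned}i\partial_t(\bar bw)&=-X|w|^4-\lambda|d|^2\bar dw+O(|b|^2),\\ i\partial_t(|w|^2\bar wd)&=U|w|^2\bar wd+O(|w|^4+|b|^2+\lambda^2),\\ i\partial_t(\bar bd)&=U|d|^2\bar bd-\lambda|d|^4-X|w|^2\bar wd+O(|b|^2).\end{aligned}$$

The first line gives $X[|w|^4]\le|\lambda|[|w|^4]^{1/4}+O(\lambda^2)$. Hence $[|w|^4]=O(|\lambda|^{4/3})$ and $[|d|^4]=1-O(|\lambda|^{2/3})$. The second line gives $[|w|^2\bar wd]=O(|\lambda|^{4/3})$. The third then gives

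$$|U|\,[|b|^2]^{1/2}\ge|\lambda|-O(|\lambda|^{4/3}),$$

uniformly over orbits. Thus $\gamma=\kappa\lambda^2/4U^2$ lies below $\beta\kappa$ for small $\lambda$.

### B. The weak-coupling limit

At $\xi=0$ the first cell decouples. Truncate it at $n_c$ photons. By Eq. (S1), the error at $t=\tau/\gamma$ vanishes as $n_c\to\infty$, uniformly in $\lambda$.

Write the truncated generator as $\mathcal A_0+\lambda\mathcal A_1+\lambda^2\mathcal A_2$, where the last term is the gain. The only dark state of the pair $(w,b)$ is its vacuum. On block-diagonal operators, $e^{t\mathcal A_0}$ therefore converges to a projector $\mathcal P$ onto the span of the edge states $|n\rangle\langle n|$. Also $\mathcal P\mathcal A_1\mathcal P=0$.

The usual adiabatic elimination can now be justified directly. Let $x=\mathcal Px$ solve

$$\dot x=\lambda^2\mathcal P(\mathcal A_2x+\mathcal A_1x_1),\qquad x_1=-\mathcal A_0^{-1}\mathcal A_1x,$$

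and put $x_2=-\mathcal A_0^{-1}(1-\mathcal P)(\mathcal A_2x+\mathcal A_1x_1)$. Then $x+\lambda x_1+\lambda^2x_2$ solves the truncated master equation up to $O(\lambda^3)$. Since the evolution contracts the trace norm, $x$ is accurate to $O(\lambda)$ over times $O(\lambda^{-2})$.

The equation for $x$ is a birth-death process. After the truncation is removed, its upward rate from $n$ is $\gamma(n+1)$. The downward transition has amplitude $\lambda\sqrt n\,(n-m)$ and releases energy $\omega=U(n-1)$. The one-photon Green's function of $b$ is $(\omega+i\kappa/2-J^2/\omega)^{-1}$. The downward rate is therefore

$$\frac{\lambda^2n(n-m)^2\kappa}{\kappa^2/4+(\omega-J^2/\omega)^2}\equiv\gamma nr_n .$$

Here $r_1=0$, and for $J=mU$ and $n\ge2$,

$$r_n=\frac{(n-m)^2}{s^2+\frac14(n-m-1)^2\big(1+\frac m{n-1}\big)^2}.\tag{S13}$$

### C. Proof of Theorem 4

For $n<m$, Eq. (S13) gives $r_n\le1$. The mean time $t_n$ to pass from $n$ to $n+1$ obeys $\gamma(n+1)t_n=1+\gamma nr_nt_{n-1}$, so $t_n\le1/\gamma$ by induction. By Markov's inequality, level $m$ is reached before time $\tau/\gamma$ with probability at least $1-m/\tau$.

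Since $r_m=0$, the process then remains in $n\ge m$. There it is reversible, with stationary weights satisfying

$$\frac{p_{m+j}}{p_{m+j-1}}=\frac1{r_{m+j}}\le\frac{s^2+(j-1)^2}{j^2},\qquad j\ge1 .$$

Induction on $n$ gives

$$\sum_{k=0}^n\prod_{j=1}^k\frac{s^2+(j-1)^2}{j^2}=\prod_{j=1}^n\Big(1+\frac{s^2}{j^2}\Big),$$

and the right side tends to $\sinh(\pi s)/\pi s$. Hence $p_m\ge\pi s/\sinh\pi s$.

Finally, reversibility and the Cauchy-Schwarz inequality bound the return probability at every time:

$$P_{2t}(m\to m)=p_m\sum_n\frac{P_t(m\to n)^2}{p_n}\ge p_m .$$

Applying the strong Markov property at the first visit to $m$ gives Eq. (9). ∎
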